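\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{lemlarge}{Lemma~\ref{lem:large}}
\newtheorem*{lemimplement}{Lemma~\ref{lem:implement}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\numP}{\mathrm{\#P}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\HE}{\textsc{Homfly}}
\newcommand{\HN}{\textsc{HomflyNorm}}
\newcommand{\HA}{\textsc{HomflyArg}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{-3pt}
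\item[Name:] #1 \item[Instance:] #2 \item[Output:] #3\end{description}}

\title{The complexity of approximating the Jones and HOMFLY-PT polynomials at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of approximating the HOMFLY-PT polynomial $P_L(v,z)$ of a link at every algebraic point. Apart from the classical points where it can be evaluated exactly in polynomial time, it is $\numP$-hard to approximate its norm within any constant factor, or its argument within any constant less than $\pi/2$. In particular, approximating the Jones polynomial $V_L(t)$ is $\numP$-hard for every non-zero algebraic $t$ that is not a root of unity of order $1,2,3,4$ or $6$. This completes a classification that was known at principal roots of unity, in the half-plane $\mathrm{Re}(t)>0$, and at certain points accessible to series-parallel gadgets.

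The main difficulty lies at roots of unity where twisting two strands generates a discrete hyperbolic triangle group. At infinitely many such points, no series-parallel gadget has a finite weight outside the closed unit disc. We obtain such weights from a gadget built on three parallel copies of a link component.
\end{abstract}

\section{Introduction}

The HOMFLY-PT polynomial is an invariant of oriented links. It takes the value $1$ on the unknot and satisfies the \emph{skein relation}
\begin{equation}\label{eq:skein}
 v^{-1}P_{L_+}(v,z)-v\,P_{L_-}(v,z)=z\,P_{L_0}(v,z),
\end{equation}
where $L_+,L_-,L_0$ are diagrams that differ only in a disc, in which they have a positive crossing, a negative crossing and no crossing. Its specialisations include the Alexander polynomial, the $\mathfrak{sl}_N$ polynomials and the Jones polynomial $V_L(t)=P_L(t,t^{1/2}-t^{-1/2})$. Besides their role in topology, these invariants arise as partition functions and as amplitudes of quantum computations~\cite{BFLW,Welsh}.

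The complexity of exact evaluation has long been known. We call a pair $(v,z)$ of non-zero complex numbers \emph{special} if
\begin{equation}\label{eq:special}
 v^2=1,\quad\text{or}\quad z=\pm(v^{-1}-v),\quad\text{or}\quad
 (v^2,z^2)\in\{(-1,-1),\,(-1,-2),\,(e^{\pm2\pi i/3},-1)\}.
\end{equation}
For non-zero algebraic $v$ and $z$, let $\HE(v,z)$ be the problem of computing $P_L(v,z)$ from a diagram of $L$. Vertigan~\cite{VertiganThesis} (see \cite[Section 6.3]{Welsh}) proved that this problem can be solved in polynomial time if $(v,z)$ is special, and is $\numP$-hard otherwise. For the Jones polynomial the easy points are the roots of unity of order $1,2,3,4$ and $6$~\cite{JVW,Vertigan}.

We ask whether approximation is ever easier. Several partial answers are known. Kuperberg~\cite{Kuperberg} showed that approximating $|V_L(t)|$ is $\numP$-hard at the principal roots $t=e^{2\pi i/r}$ with $r=5$ or $r\ge7$ (see also~\cite{AA}). His proof uses braid group representations that are unitary and dense. He noted that the idea applies to many other invariants and non-unitary values, but left the general statement open. Galanis, Goldberg and Herrera-Poyatos~\cite{GGHPotts} classified all algebraic $t$ with $\mathrm{Re}(t)>0$. Bencs, Huijben and Regts~\cite{BHR} gave a hardness criterion for the planar Tutte polynomial in terms of series-parallel gadgets. It carries over to many more points of the link polynomials, such as the non-real $t$ with $|t|\ne1$. For the Jones polynomial these works leave the negative real axis and the left half of the unit circle unclassified, and we know of no classification for the two-variable polynomial.

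We consider the following problems, where $K>1$ and $\rho\in(0,\pi/2)$ are fixed. In both, any rational output is allowed when $P_L(v,z)=0$.

\prob{$\HN(v,z,K)$}{A diagram of an oriented link $L$.}{A rational $\hat N$ with $\hat N/K\le|P_L(v,z)|\le K\hat N$.}
\prob{$\HA(v,z,\rho)$}{A diagram of an oriented link $L$.}{A rational within distance $\rho$ of an argument of $P_L(v,z)$.}

Our main result is that the boundary between easy and hard points is the same for approximation as for exact evaluation.

\newcommand{\statemain}{Let $v,z$ be non-zero algebraic numbers such that $(v,z)$ is not special. Let $K>1$ and $\rho\in(0,\pi/2)$. Then there are polynomial-time Turing reductions from $\HE(v,z)$ to $\HN(v,z,K)$ and to $\HA(v,z,\rho)$. In particular, both problems are $\numP$-hard.}
\begin{theorem}\label{thm:main}\statemain\end{theorem}

Substituting $v=t$ and $z=t^{1/2}-t^{-1/2}$ in \eqref{eq:special} gives the following corollary.

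\begin{corollary}\label{cor:jones}
Let $t\neq0$ be an algebraic number that is not a root of unity of order $1,2,3,4$ or $6$. Then it is $\numP$-hard to approximate $|V_L(t)|$ within any constant factor, and to approximate the argument of $V_L(t)$ within any constant less than $\pi/2$.
\end{corollary}

Our instances are general link diagrams. On their smaller ranges of $t$, the result of~\cite{Kuperberg} also holds for knots and for weaker notions of approximation, and that of~\cite{GGHPotts} holds for alternating links. We do not claim these refinements.

\subsection{Proof approach}

Our gadgets are tangles whose four ends point alternately in and out. Modulo the skein relation, such a tangle is a combination of two crossingless tangles. Up to a scalar it is therefore described by one number, its \emph{weight} (Definition~\ref{def:weight}). As Jaeger~\cite{Jaeger} observed for twists, weights behave like edge interactions of the Potts model with $q=(v^{-1}-v)^2/z^2$ states. We call a weight $y$ \emph{large} if $1<|y|<\infty$. Most of our work goes into the following lemma.

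\newcommand{\statelarge}{Let $v,z$ be non-zero complex numbers such that $(v,z)$ is not special. Then some tangle has a large weight.}
\begin{lemma}\label{lem:large}\statelarge\end{lemma}

Suppose that there is no large weight. Using three ways of composing tangles, we show that the weights are preserved by a hyperbolic triangle group, and that they are dense near $0$. Series and parallel compositions can then fail altogether (Proposition~\ref{prop:sp}). So we take an auxiliary link, replace one of its components by three parallel copies, and join the copies by a chain of tangles with small weights. The resulting invariant is a sum of two terms. One is controlled by the chain and can be given any sufficiently large value. The other is controlled by the link, and we make it large by adding meridians. Tuning the terms so that they almost cancel gives a large weight. Balancing two exponential terms in this way is a familiar source of zeros of graph polynomials; see Sokal~\cite{Sokal}.

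Let $\FF=\RR$ if all finite weights are real, and let $\FF=\CC$ otherwise. One large weight is enough to implement all of $\FF$ in polynomial time, in the sense of~\cite{BGGS,GGHIsing}.

\newcommand{\stateimplement}{Let $(v,z)$ be as in Theorem~\ref{thm:main}. There is an algorithm that, given $w\in\FF\cap\QQ[i]$ and a rational $\varepsilon>0$, outputs a tangle whose weight is within $\varepsilon$ of $w$, together with its coordinates. It runs in time polynomial in the bit sizes of $w$ and $\varepsilon$.}
\begin{lemma}\label{lem:implement}\stateimplement\end{lemma}

The invariant of a link containing a gadget is, up to a known factor, an affine function of the weight of the gadget. With Lemma~\ref{lem:implement} and an approximation oracle we can find the zero of this function, and hence the ratios of the three terms in~\eqref{eq:skein}. This last step adapts the search of Goldberg and Jerrum~\cite{GJ} and its refinements in~\cite{BHR,GGHPotts}.

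Section~\ref{sec:large} proves Lemma~\ref{lem:large} and compares our gadget with the earlier ones. Section~\ref{sec:hard} proves Lemma~\ref{lem:implement} and Theorem~\ref{thm:main}.

\section{Large weights: leaving the unit disc}\label{sec:large}

In this section we prove Lemma~\ref{lem:large}. Throughout, $(v,z)$ is a non-special pair, and
\[
 \delta=(v^{-1}-v)/z,\qquad q=\delta^2,\qquad \zeta=v^2,\qquad \ev{L}=\delta P_L(v,z).
\]
Thus $q\notin\{0,1\}$, $\zeta\ne1$ and
\begin{equation}\label{eq:basic}
 \delta vz=1-\zeta,\qquad (1-\zeta)^2=\zeta qz^2 .
\end{equation}
Adding a split unknot to $L$ multiplies $\ev L$ by $\delta$. We refer to~\cite{Lickorish} for background on links.

\subsection{Tangles, weights and compositions}

A \emph{box} is a square whose corners are alternately entrances and exits. A \emph{tangle} is an oriented diagram in a box with its four ends at the corners; closed components are allowed. Let $I$ be the tangle with two vertical arcs and $E$ the tangle with two horizontal arcs. If $D$ is a link diagram with an empty box, then $D[T]$ denotes the result of filling the box with $T$. We extend $\ev{D[T]}$ linearly in $T$.

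Switching crossings turns any tangle into $I$ or $E$ together with split unknots. Hence \eqref{eq:skein} gives, for each tangle $T$, numbers $\alpha,\beta$ such that $\ev{D[T]}=\ev{D[\alpha I+\beta E]}$ for all $D$. We write $T\equiv\alpha I+\beta E$ and call $(\alpha,\beta)$ the \emph{coordinates} of $T$. The two crossingless closures of $T$ have values
\begin{equation}\label{eq:closures}
 \alpha\delta^2+\beta\delta\qquad\text{and}\qquad\alpha\delta+\beta\delta^2,
\end{equation}
so the coordinates are unique, since $q\notin\{0,1\}$.

\begin{definition}\label{def:weight}
The \emph{weight} of a tangle with coordinates $(\alpha,\beta)\ne(0,0)$ is $1+\delta\beta/\alpha\in\CC\cup\{\infty\}$. We denote the set of all weights by $S$, and the closure of $S\cap\CC$ in $\CC$ by $\Sigma$.
\end{definition}

The weights of $I$ and $E$ are $1$ and $\infty$. A tangle of finite weight $y$ satisfies $T\equiv\alpha\,b(y)$ with $\alpha\neq0$, where
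\[
 b(y)=I+\frac{y-1}{\delta}\,E .
\]

\begin{proposition}\label{prop:ops}
The set $S$ has the following properties.
\begin{enumerate}
\item\label{it:twist} It contains $\zeta$ and $\zeta^{-1}$.
\item\label{it:prod} If $y,y'\in S$ are finite, then $yy'\in S$.
\item\label{it:h} It is preserved by the involution $h(y)=1+q/(y-1)$.
\item\label{it:star} If $y,y'\in S$ are finite, then $S$ contains
\[
 y*y'=\frac{yy'-\zeta(1-q)}{y+y'-1-\zeta},
\]
provided that the numerator and the denominator are not both zero.
\item\label{it:out} If $D$ is a diagram with an empty box and $\ev{D[b(y)]}=Z_1y+Z_0$ is not identically zero, then $(q-1)Z_1/Z_0\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{it:twist}. By \eqref{eq:skein}, a positive full twist in the arcs of $I$ gives $v^2I+vzE$, and a negative one gives $v^{-2}I-v^{-1}zE$. By \eqref{eq:basic} their weights are $\zeta^{-1}$ and $\zeta$.

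\ref{it:prod}. Stack one tangle on the other. Since $E^2\equiv\delta E$, we have $b(y)b(y')\equiv b(yy')$.

\ref{it:h}. A quarter turn followed by the reversal of all orientations respects \eqref{eq:skein} and exchanges $I$ and $E$. It therefore exchanges $\alpha$ and $\beta$, which replaces $y$ by $h(y)$. In particular, in any box we may choose which crossingless tangle to call $I$ without changing the available weights.

\ref{it:star}. Consider diagrams in a square with both entrances at the bottom. These can also be stacked. If $\mathbf 1$ is the identity and $\sigma$ is the positive crossing, then $\sigma^2\equiv vz\sigma+\zeta\mathbf 1$. Exchange the two right-hand ends by the half twist that cancels $\sigma$, and then apply the operation of Item~\ref{it:h}. Up to isotopy, this is a bijection $F$ from such diagrams to tangles. Both $F$ and $F^{-1}$ respect \eqref{eq:skein}, and $F(\sigma)=I$, $F(\mathbf1)=E$. If $T\equiv\alpha I+\beta E$ and $T'\equiv\alpha'I+\beta'E$, then
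\[
 F\big(F^{-1}(T)F^{-1}(T')\big)\equiv(\alpha\beta'+\alpha'\beta+vz\alpha\alpha')\,I+(\beta\beta'+\zeta\alpha\alpha')\,E=:\alpha''I+\beta''E .
\]
By \eqref{eq:basic}, $\alpha''+\delta\beta''$ and $\alpha''$ are $\alpha\alpha'/\delta$ times the numerator and the denominator of $y*y'$.

\ref{it:out}. Draw $D$ on the sphere, so that the outside of the box is itself a tangle. Let $(\alpha,\beta)$ be its coordinates, where $\alpha$ belongs to the crossingless tangle that forms two circles with $I$. Then $\ev{D[I]}$ and $\ev{D[E]}$ are the two numbers in \eqref{eq:closures}. Hence $Z_1=\alpha+\delta\beta$ and $Z_0=(q-1)\alpha$.
\end{proof}

By continuity, $\Sigma$ is closed under multiplication, and $h(\Sigma\setminus\{1\})\subseteq\Sigma$.

\subsection{Confined points and triangle groups}

We call a non-special pair $(v,z)$ \emph{confined} if it has no large weight. Our aim is to show that no pair is confined. We first narrow down the possibilities.

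\begin{lemma}\label{lem:real}
If $(v,z)$ is confined, then $\zeta$ is a root of unity, $z^2\in[-4,0)$ and $q=-|1-\zeta|^2/z^2>0$.
\end{lemma}
\begin{proof}
Since $\zeta^{\pm1}\in S$, we have $|\zeta|=1$. If $\zeta$ had infinite order, then the weights $h(\zeta^j)$, $j\geq1$, would be finite and unbounded. So $\zeta$ is a root of unity, and the formula for $q$ follows from \eqref{eq:basic}.

Suppose that $z^2\notin[-4,0)$. The polynomial $y^2-(1+\zeta)y+\zeta(1-q)$ has discriminant $\zeta q(z^2+4)$, so it has two distinct non-zero roots $y_+,y_-$. Its value at $1$ and at $\zeta$ is $-\zeta q\ne0$. Let $p(y)=(y-y_+)/(y-y_-)$ and $M=p(S)\setminus\{0,\infty\}$. The identity
\[
 yy'-\zeta(1-q)-y_\pm(y+y'-1-\zeta)=(y-y_\pm)(y'-y_\pm)
\]
shows that $y*y'$ is defined and $p(y*y')=p(y)p(y')$ whenever $y,y'\in\CC\setminus\{y_+,y_-\}$. As $p(\infty)=1$, the set $M$ is closed under multiplication. It contains $\lambda=p(1)$ and, since $1*\zeta=\infty$, also $\lambda^{-1}=p(\zeta)$. Moreover,
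\[
 \lambda+2+\lambda^{-1}=\frac{(2-y_+-y_-)^2}{(1-y_+)(1-y_-)}=\frac{(1-\zeta)^2}{-\zeta q}=-z^2\notin[0,4].
\]
Thus $|\lambda|\neq1$, and the group $\CC^*/\lambda^{\ZZ}$ is compact.

By confinement, $\infty$ is isolated in $S$, so $1$ is isolated in $M$. For $u\in M$, compactness gives elements $u^j\lambda^k\in M$ with $j\ge1$ arbitrarily close to $1$. One of them equals $1$, so $u^{-1}\in M$. Hence $M$ is a discrete subgroup of $\CC^*$ containing $\lambda$. It follows that $S$ is infinite and that its accumulation points are exactly $y_+$ and $y_-$. But if $y\in S$ is finite and non-zero, then $yS\subseteq S$, so $yy_+$ is an accumulation point of $S$. This forces $y\in\{1,y_-/y_+\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $(v,z)$ be confined, and let $u\in S\setminus\{1\}$ be a root of unity with $|1-u|^2\le4q$. Then $|1-u|^2=4q\cos^2(\pi/k)$ for some $k\in\{3,4,\dots\}\cup\{\infty\}$.
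\end{lemma}
\begin{proof}
Write $u=e^{2i\theta}$ and $\sin^2\theta=q\cos^2\eta$ with $\eta\in[0,\pi/2)$. We may assume that $\eta>0$. The map $g(y)=u\,h(y)$ preserves $S$. In the coordinate $\chi$ given by $y=e^{i\theta}(\cos\theta+i\chi\sin\theta)$, it becomes $\chi\mapsto(\chi-\tan^2\eta)/(\chi+1)$. Hence it acts by
\begin{equation}\label{eq:rotation}
 \tan\eta\,\cot\gamma\ \longmapsto\ \tan\eta\,\cot(\gamma+\eta).
\end{equation}
If $0<|\gamma|<\eta$ modulo $\pi$, then $\chi=\tan\eta\cot\gamma$ is real with $1<|\chi|<\infty$, and the corresponding $y$ is large. The point $\infty\in S$ has $\gamma=0$, and its orbit reaches this range unless $\pi/\eta$ is an integer.
\end{proof}

Let $(v,z)$ be confined, let $n\ge2$ be the order of $\zeta$, and let $\omega=e^{2\pi i/n}\in S$. By Lemma~\ref{lem:real} we have $|1-\omega|^2\le|1-\zeta|^2\le4q$. Applying Lemma~\ref{lem:angle} to $\omega$ and to $\zeta$ gives $k,m\in\{3,4,\dots\}\cup\{\infty\}$ with
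\begin{equation}\label{eq:km}
 q=\frac{\sin^2(\pi/n)}{\cos^2(\pi/k)},\qquad z^2=-4\cos^2(\pi/m).
\end{equation}

\begin{lemma}\label{lem:hyperbolic}
If $(v,z)$ is confined, then $0<q<1$. Moreover, $\Sigma$ contains a neighbourhood of $0$ and the circle $|y|=r$, where $r=\sqrt{1-q}$.
\end{lemma}
\begin{proof}
The group $\Gamma$ generated by $h$ and $y\mapsto\omega y$ preserves $S$. The generators have no common fixed point. Normalised to determinant $1$, they and their product have squared traces $0$, $4\cos^2(\pi/n)$ and $|1-\omega|^2/q=4\cos^2(\pi/k)$. These traces determine the pair up to conjugacy, so $\Gamma$ is conjugate to the orientation-preserving triangle group with angles $\pi/2,\pi/n,\pi/k$ (see~\cite{Beardon} for these groups). By \eqref{eq:km}, this group is spherical if $q>1$ and hyperbolic if $q<1$. We first rule out $q>1$.

\textbf{Case 1:} $q>1$ and $n=2$. Then $\zeta=-1$ and $k$ is finite. The values $k=3,4$ give $z^2=-1,-2$, which are special. So $1<q<2$ and $h(-1)=1-q/2\in(0,1)$. Taking powers, we see that $S$ has infinitely many real points. Apply \eqref{eq:rotation} with $\theta=\pi/2$ and $\eta=\pi/k$, so that $y=-\chi$. Some real point of $S$ has $\gamma\notin\eta\ZZ$, and its orbit contains a large weight.

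\textbf{Case 2:} $q>1$ and $n\ge3$. The pair $(n,k)=(3,3)$ gives $\zeta=e^{\pm2\pi i/3}$ and $z^2=-1$, which is special. So $(n,k)$ is one of $(3,4),(4,3),(3,5),(5,3)$, and $\Gamma$ is the octahedral or the icosahedral group. In these groups the two poles of any rotation lie in one orbit. Hence $g(0)=\infty$ for some $g\in\Gamma$, and $0\in S$. We claim that some $y\in S$ has $0<|y|<1$. If $(n,k)=(4,3)$, then $q=2$ and $\zeta=\pm i$, and we take $y=0*0=-\zeta/(1+\zeta)$. Otherwise $1<q<2$, and we take $y=h(0)=1-q$. Now the weights $g(y^j)$ are finite and tend to $\infty$, contradicting confinement.

Therefore $q<1$. The limit set of a hyperbolic triangle group is a circle, and it is contained in every non-empty closed invariant set. Both generators preserve $|y|=r$, so this circle is the limit set, and it lies in $\Sigma$. Taking products, $\Sigma$ contains the circle $|y|=r^2$, and hence its image under $h$, which is a circle through $h(r^2)=0$. This image has points of every sufficiently small modulus. Multiplying them by the circle $|y|=r$ gives a neighbourhood of $0$.
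\end{proof}

\subsection{Tripling a component}

Let $C$ be a component of a link $L$. Let $L^{(3)}$ be obtained by replacing $C$ by three parallel copies in the zero framing, with the middle copy reversed. If $\ev L\ne0$, define
\[
 \kappa(L,C)=\ev{L^{(3)}}/\ev L .
\]

\begin{lemma}\label{lem:triple}
If $(v,z)$ is confined, then $|\kappa(L,C)|$ is bounded over all $L$ and $C$ with $\ev L\neq0$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(L,C)$. For $i=1,2$, the copies $i$ and $i+1$ of $C$ are oppositely oriented, so we can place boxes on them. Let $E_i$ and $b_i(y)$ denote $E$ and $b(y)$ in such a box. The $E_i$ generate the Temperley--Lieb algebra, with relations $E_i^2=\delta E_i$, $E_1E_2E_1=E_1$, $E_2E_1E_2=E_2$ and basis $1,E_1,E_2,E_1E_2,E_2E_1$. For an element $Y$ of this algebra, let $\tau(Y)$ be the value obtained by inserting $Y$ into the three copies of $C$. Inserting $E_i$ gives $L$ and a split unknot. Inserting $E_1E_2$ or $E_2E_1$ gives $L$. Thus
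\[
 \tau(1)=\kappa\ev L,\qquad \tau(E_1)=\tau(E_2)=\delta\ev L,\qquad\tau(E_1E_2)=\tau(E_2E_1)=\ev L .
\]
The algebra has a one-dimensional representation $\Phi_0$ with $\Phi_0(E_i)=0$, and a two-dimensional one with
\[
 \Phi(E_1)=\begin{pmatrix}\delta&1\\0&0\end{pmatrix},\qquad
 \Phi(E_2)=\begin{pmatrix}0&0\\1&\delta\end{pmatrix}.
\]
Comparing values on the basis gives $\tau=\ev L\,(\tr\Phi+(\kappa-2)\Phi_0)$. We have $\Phi_0(b_i(y))=1$ and
\[
 \Phi\big(b_1(y)b_2(0)\big)=\begin{pmatrix}\mu(y)&0\\-1/\delta&0\end{pmatrix},\qquad\text{where }\ \mu(y)=\frac{1-(1-q)y}{q}.
\]
Setting $X=\mu(y)^j$, we obtain
\[
 \tau\Big(b_1(x)b_2(0)\big(b_1(y)b_2(0)\big)^j\Big)=\ev L\,\big(\mu(x)X+\kappa-2\big).
\]
If we write the right-hand side as $Z_1x+Z_0$, then
\begin{equation}\label{eq:pole}
 (q-1)\frac{Z_1}{Z_0}=\frac{(1-q)^2X}{X+q(\kappa-2)} .
\end{equation}

By Lemma~\ref{lem:hyperbolic}, $\mu(\Sigma)$ is a neighbourhood of $1/q>1$. So there is $\varepsilon>0$ such that $\mu(y)^j$, for $y\in\Sigma$, takes every value $e^\xi$ with $|\xi-j\log(1/q)|\le j\varepsilon$. As $j$ varies, these discs cover all $\xi$ with $|\mathrm{Im}\,\xi|\le\pi$ and sufficiently large real part. Hence there is $R$, depending only on $(v,z)$, such that every $X$ with $|X|>R$ is of the form $\mu(y)^j$ with $y\in\Sigma$.

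Suppose that $q|\kappa-2|>R$. Choose $y\in\Sigma$ and $j$ so that $X$ is very close to $-q(\kappa-2)$ but not equal to it. Then \eqref{eq:pole} is finite and has modulus greater than $1$. Leave the box of $b_1(x)$ empty, and fill the other $2j+1$ boxes with tangles whose weights are close to $y$ or to $0$, as appropriate. By continuity and Proposition~\ref{prop:ops}(\ref{it:out}), we get a large weight. This contradiction shows that $q|\kappa-2|\le R$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}

We now exhibit links that violate Lemma~\ref{lem:triple}. Write $z=s-s^{-1}$, and call $(v,z)$ a \emph{Jones point} if $v^2\in\{s^4,s^{-4}\}$.

\begin{lemma}\label{lem:generic}
If $(v,z)$ is confined, then it is a Jones point or $z^2=-1$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:km}, we have $-4\le z^2<-1$. Let $L_\ell$ consist of an unknot $C$ and $\ell$ parallel positive meridians. We use the computation of generalised Hopf links by Morton and Hadji~\cite{HM,MH}. In the framed skein of the annulus, let $x$ and $x^*$ be the core with its two orientations. Adding a meridian is a linear map, with eigenvectors $Q_{\lambda,\mu}$ indexed by pairs of partitions. We have $x^2x^*=2x+Q_++Q_-$, where $Q_+=Q_{(2),(1)}$ and $Q_-=Q_{(1,1),(1)}$. The eigenvalues of $x$ and $Q_\pm$ are
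\[
 c_0=\delta+zv^{-1},\qquad c_\pm=\delta+z\big(v^{-1}(1+s^{\pm2})-v\big)=\delta(1+z^2)+zv^{-1}s^{\pm2}.
\]
With $[j]=(v^{-1}s^j-vs^{-j})/z$, their values in the plane are $\delta$ and $d_\pm=\delta\,[\mp1][\pm2]/(s+s^{-1})$. The standard diagrams of $L_\ell$ and $L_\ell^{(3)}$ have the same writhe, so
\begin{equation}\label{eq:hopf}
 \kappa(L_\ell,C)=2+\frac{d_+c_+^\ell+d_-c_-^\ell}{\delta c_0^\ell}.
\end{equation}
Note that $[1][-1]=q-1\ne0$, and that $[\pm2]\ne0$ because $(v,z)$ is not a Jones point.

Here $\delta$ is real, $z$ is imaginary and $|v|=|s|=1$. Therefore
\[
 |c_0|^2=q(1+z^2)-z^2,\qquad |c_\pm|^2=q(1+z^2)^2-z^2+\delta z^2(1+z^2)[\pm2].
\]
Since $0<q<1$, we get $c_0\ne0$, so $\ev{L_\ell}\ne0$. Using $[2]+[-2]=\delta(z^2+2)$, we also get
\begin{equation}\label{eq:gap}
 |c_+|^2+|c_-|^2-2|c_0|^2=q\,z^2(z^2+1)(z^2+4).
\end{equation}

If $-4<z^2<-1$, then \eqref{eq:gap} is positive, so $\max(|c_+|,|c_-|)>|c_0|$. Also $c_+\ne c_-$ and $d_\pm\ne0$. Hence \eqref{eq:hopf} is unbounded in $\ell$.

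If $z^2=-4$, then $s+s^{-1}=0$, and we evaluate \eqref{eq:hopf}, an identity of rational functions, by a limit in $s$. We have $d_++d_-=\delta(q-2)$ and $d_+(c_+-c_-)=\delta v^{-1}z^2[-1][2]$. So the numerator tends to
\[
 \delta(q-2)c^\ell+\ell\,c^{\ell-1}\delta v^{-1}z^2[-1][2],
\]
where $c$ is the common limit of $c_\pm$. By \eqref{eq:gap} we have $|c|=|c_0|$, so $|\kappa(L_\ell,C)|$ grows linearly. Both cases contradict Lemma~\ref{lem:triple}.
\end{proof}

At a Jones point one of $d_\pm$ vanishes, and we need different links.

\begin{lemma}\label{lem:jones}
No Jones point is confined.
\end{lemma}
\begin{proof}
Changing the sign of $v$ or of $z$ changes the sign of $\delta$, and multiplies $\ev L$ by $-1$ for each component of $L$. The numbers of components of the two closures of a tangle differ by one, so by \eqref{eq:closures} no weight changes. We may therefore assume that $v=t$ and $z=t^{1/2}-t^{-1/2}$. Suppose that this point is confined, and let $\psi=\pi/m$. By \eqref{eq:km}, we have $t=-e^{\pm2i\psi}$ and $q=4\sin^2\psi$. Since $0<q<1$, we get $7\le m<\infty$.

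Now $\ev L$ is the Kauffman bracket with $A^{-2}=t^{1/2}$, up to a factor of modulus $1$ that depends only on the writhe. We use the following standard facts \cite[Chapters 13 and 14]{Lickorish}. In the bracket skein of the annulus with core $x$, let $e_0=1$, $e_1=x$ and $e_{j+1}=xe_j-e_{j-1}$. The value of $e_j$ in the plane is $e_j(\delta)$, and a meridian multiplies $e_j$ by $\gamma_j=-A^{2j+2}-A^{-2j-2}$. In our case $\gamma_j^2=4\sin^2((j+1)\psi)$ for even $j$, and $\gamma_j^2=4\cos^2((j+1)\psi)$ for odd $j$.

\textbf{Case 1:} $m=9$ or $m\ge11$. Let $L_\ell$ consist of two parallel unlinked circles, one of which is $C$, and $\ell$ meridians that each surround both. From $x^2=e_0+e_2$ and $x^4=2e_0+3e_2+e_4$ we get
\[
 |\kappa(L_\ell,C)|=\left|\frac{2\gamma_0^\ell+3(q-1)\gamma_2^\ell+(q^2-3q+1)\gamma_4^\ell}{\gamma_0^\ell+(q-1)\gamma_2^\ell}\right| .
\]
Since $m>8$, we have $|\gamma_0|<|\gamma_2|<|\gamma_4|$. The only root of $q^2-3q+1$ in $(0,1)$ is $4\sin^2(\pi/10)$. So $|\kappa(L_\ell,C)|\to\infty$.

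\textbf{Case 2:} $m\in\{7,8,10\}$. Take an unknot $C$ with $\ell$ pairs of oppositely oriented meridians, and let $L_\ell$ be the result of inserting a tangle $T\equiv\alpha\,b(y)$ into each pair. Inserting $E$ turns a pair into a split unknot, and all terms of the expansion have writhe zero. So each pair multiplies $e_j$ by $\alpha(\gamma_j^2+y-1)$. From $x^3=2e_1+e_3$ we get
\[
 \kappa(L_\ell,C)=2+(q-2)\left(\frac{4\cos^2(4\psi)+y-1}{4\cos^2(2\psi)+y-1}\right)^{\ell}.
\]
At $y=-r=-\sqrt{1-4\sin^2\psi}$, the fraction has the following terms, to two decimal places.
\[
\begin{array}{c|ccc}
 m&7&8&10\\\hline
 \text{numerator}&-1.30&-1.64&-1.40\\
 \text{denominator}&0.06&0.36&0.83
\end{array}
\]
By Lemma~\ref{lem:hyperbolic}, we can choose $y\in S$ so close to $-r$ that the fraction is finite and has modulus greater than $1$. Again $|\kappa(L_\ell,C)|\to\infty$.

Both cases contradict Lemma~\ref{lem:triple}.
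\end{proof}

The line $z^2=-1$ is handled by simulating a Jones point.

\begin{lemlarge}\statelarge\end{lemlarge}
\begin{proof}
Suppose that $(v,z)$ is confined. By Lemmas~\ref{lem:generic} and~\ref{lem:jones}, $z^2=-1$. So $q=|1-\zeta|^2=t+2+t^{-1}$, where $t=-\zeta$. Choose the square root of $t$ so that $\delta=-t^{1/2}-t^{-1/2}$, and let $A^{-2}=t^{1/2}$. The Jones point $(t,t^{1/2}-t^{-1/2})$ has the same $\delta$ and $q$ as $(v,z)$. It is not special, because $0<q<1$ and special points have $q\in\{0,1,2,3,4\}$. By Lemma~\ref{lem:jones}, some tangle $T$ has a large weight $y$ at this Jones point. Up to a common non-zero factor, its coordinates there are given by the bracket expansion. In this expansion each crossing becomes $I+A^{-2}E$, with $I$ its $A$-smoothing, and each circle contributes~$\delta$.

We now use Jaeger's construction~\cite{Jaeger}. Colour the regions of $T$ black and white as on a chessboard, and reorient each edge of the diagram so that black is on its left. The directions alternate around each crossing and around the boundary. Replace each crossing by a box, with $I$ its $A$-smoothing, and fill the box with a tangle of weight $\zeta$ at $(v,z)$. Since $(\zeta-1)/\delta=t^{1/2}$, we have $b(\zeta)=I+A^{-2}E$. So the expansion of the new tangle at $(v,z)$ is a non-zero multiple of the bracket expansion of $T$. Its weight is $y$, a contradiction.
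\end{proof}

\subsection{Comparison with series-parallel gadgets}

The gadgets of~\cite{BHR,GGHPotts} are series-parallel graphs. In our notation, parallel composition is $(y,y')\mapsto yy'$ and series composition is $(y,y')\mapsto h(h(y)h(y'))$. For the Jones polynomial, $q=t+2+t^{-1}$ and single crossings give the edge weights $-t^{\pm1}$. The next proposition, which is not needed for Theorem~\ref{thm:main}, shows that these compositions cannot yield Lemma~\ref{lem:large}.

\begin{proposition}\label{prop:sp}
Let $t=-e^{2\pi i/m}$ with $m\ge7$, and let $q=t+2+t^{-1}$. No number obtained from $-t$ and $-t^{-1}$ by taking products and applying $h$ is large.
\end{proposition}
\begin{proof}
Let $u=-t$ and $r=\sqrt{1-q}$, so that $q=|1-u|^2$ and $r>0.49$. As in Lemma~\ref{lem:hyperbolic}, the maps $h$ and $y\mapsto uy$ generate a triangle group, now with angles $\pi/2,\pi/m,\pi/3$. The orbit $O$ of $\infty$ is the vertex set of a tiling of the hyperbolic disc $|y|>r$ by equilateral triangles. The neighbours of $\infty$ are the powers of $u$. Non-adjacent vertices have disjoint open stars, so their distance is at least twice the altitude of a triangle. Equality holds for $1$ and $u^2$, and hence for $\infty$ and $h(u^2)$. So every finite $y\in O$ that is not a power of $u$ satisfies
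\[
 |y|^2\le|h(u^2)|^2=r^2+\frac{1-r^2}{3+r^2}\le r ,
\]
where the last step is equivalent to $r^3+2r\ge1$. Therefore $O\cup\{y:|y|\le r\}$ is closed under $h$ and under products, whenever these are defined. It has no large element.
\end{proof}

\section{Hardness: from large weights to exact evaluation}\label{sec:hard}

In this section $v$ and $z$ are algebraic. The coordinates of tangles lie in the fixed number field $\QQ(v,z)$, where arithmetic and comparisons take polynomial time. The \emph{size} of a diagram is its number of crossings plus its number of components. By \eqref{eq:skein}, the value of a diagram has bit size polynomial in the size of the diagram.

\subsection{Proof of Lemma~\ref{lem:implement}}

We first prove density. Note that if $\FF=\RR$, then $\zeta$ and $h(\zeta)$ are real, and hence so are $q$ and $z^2$.

\begin{lemma}\label{lem:dense}
We have $\Sigma=\FF$.
\end{lemma}
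\begin{proof}
Let $W=\{\xi\in\CC: e^{a\xi}\in\Sigma\text{ for all }a\ge0\}$. This is a convex cone, because $\Sigma$ is closed under multiplication. Suppose that $x_j\in\Sigma$, $|x_j|\to\infty$ and $x_j/|x_j|\to u$. Then $h(x_j)^{\lfloor a|x_j|\rfloor}\to e^{aq/u}$, so $q/u\in W$. Applying this to a subsequence of the powers of a large weight (Lemma~\ref{lem:large}) gives $W\ne\{0\}$. Next let $\xi\in W$ and $y\in\Sigma$ be non-zero. Applying the same observation to $x_j=y\,h(e^{\xi/j})\sim jqy/\xi$ gives $\xi/y\in W$.

If $\FF=\CC$, then $W$ is a non-zero convex cone preserved by division by a non-real number. So $W=\CC$ and $\Sigma=\CC$. If $\FF=\RR$ and $\Sigma$ contains a negative number, then $W=\RR$ and $\Sigma=\RR$. The only other possibility is $\Sigma\subseteq[0,\infty)$. In that case $\Sigma$ contains $(0,1]$ or $[1,\infty)$, and all integer powers of $\zeta\ne1$, so it contains $(0,\infty)$. But $h$ takes negative values near $1$, which is a contradiction.
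\end{proof}

To reach exponential precision we use $h$ to magnify the current error. A constant relative error near $\infty$ then corresponds to a much smaller error near $1$.

\begin{lemimplement}\stateimplement\end{lemimplement}
\begin{proof}
We first reach any fixed relative error $\eta>0$. By Lemma~\ref{lem:dense}, fix a large weight and a non-zero weight of modulus less than $1$. Dividing a non-zero $x\in\FF$ by a suitable power of one of them brings $x$ into a fixed compact subset of $\FF\setminus\{0\}$. Finitely many weights approximate all points of this subset with relative error $\eta$. So by stacking we can construct a tangle of size $O(1+|\log|x||)$ whose weight $x'$ satisfies $|x'/x-1|\le\eta$.

Let $\eta_0=\min\{|q|/2,1/10\}$, and let $u\in\FF$ satisfy $0<|u-1|\le\eta_0$. Put $x=h(u)$. Then $|x-1|\ge2$, so $|x|\le\frac32|x-1|$. Construct $x'$ as above with $\eta=1/10$, and let $u'=h(x')\in S$. We have
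\[
 |u'-u|=|u-1|\,\frac{|x-x'|}{|x'-1|}\le\frac{0.15}{0.85}\,|u-1|\le\frac{|u-1|}4 .
\]
In particular $|u'|\ge1/2$, and so $|u/u'-1|\le|u-1|/2$. The tangle for $u'$ has size $O(\log(1/|u-1|))$.

We may assume that $w\ne0$, since otherwise we can approximate $\varepsilon/2$ within $\varepsilon/2$. Construct a weight $y$ with $|w/y-1|\le\eta_0$. While $|y-w|>\varepsilon$, apply the previous paragraph to $u=w/y$ and replace $y$ by $yu'$. Each round at least halves $|w/y-1|$, and in each round $|u-1|\ge\varepsilon/(2|w|)$. So both the number of rounds and the size of each new factor are $O(\log(2+|w|/\varepsilon))$. The tangle is built from finitely many fixed tangles by Items~\ref{it:prod} and~\ref{it:h} of Proposition~\ref{prop:ops}, so we can compute its coordinates as we go.
\end{proof}

\subsection{Recovering exact values from approximations}

The next lemma is a version of the searches in~\cite{BHR,GJ}. We give a proof that covers both choices of $\FF$ and all $K$ and $\rho$. As in~\cite{GGHPotts}, we finish with the algorithm of Kannan, Lenstra and Lov\'asz~\cite{KLL}. It recovers an algebraic number of bounded degree and height at most $2^N$, in time polynomial in $N$, from an approximation with polynomially many correct bits.

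\begin{lemma}\label{lem:search}
Given an oracle for $\HN(v,z,K)$ or for $\HA(v,z,\rho)$, the following task can be done in polynomial time. The input is a diagram $D$ with an empty box, where $\ev{D[b(y)]}=Z_1y+Z_0$. The output is a non-zero pair in $\QQ(v,z)^2$ of which $(Z_1,Z_0)$ is a scalar multiple.
\end{lemma}
\begin{proof}
If $(Z_1,Z_0)=(0,0)$, then any non-zero pair is correct. So it suffices to describe an algorithm for $(Z_1,Z_0)\ne(0,0)$, and to output $(1,0)$ if it fails or exceeds its time bound.

Compute an integer $H\ge1$ of polynomial bit size such that $Z_1=0$ or $|Z_0/Z_1|<H$. Then $Z=2HZ_1+Z_0$ is non-zero. Define
\[
 f(w)=Z_1+Zw=Z(w-w^*),\qquad w^*=-Z_1/Z .
\]
We have $|w^*|\le1$, and $w^*\in\FF$ by Proposition~\ref{prop:ops}(\ref{it:out}). Since $(Z_1,Z_0)=Z\cdot(-w^*,1+2Hw^*)$, it is enough to find $w^*$. If $T\equiv\alpha\,b(y)$ and $w=1/(y-2H)$, then $f(w)=w\delta P_{D[T]}(v,z)/\alpha$. By Lemma~\ref{lem:implement}, we can place $w$ as close as we wish to any rational point of $\FF$, in time polynomial in the number of bits involved. Fix $\rho'\in(\rho,\pi/2)$. Unless $w=w^*$, one oracle call then gives $|f(w)|$ within a factor $2K$, or an argument of $f(w)$ within $\rho'$.

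Suppose that we know rational $c\in\FF$ and $R>0$ with $|w^*-c|\le R$. Initially $c=0$ and $R=1$. Let $N$ be a large constant. Consider the grid of points $c+(j+ij')R/N$ with integers $|j|,|j'|\le2N$, where $j'=0$ if $\FF=\RR$. Query one point within $R/(10N)$ of each grid point. At most one of the query points equals $w^*$. We show how to select a grid point within $O(R/N)$ of $w^*$, where the implied constant depends only on $K$ or $\rho'$.

\textbf{Case 1:} the norm oracle. Select the point with the smallest answer. Some query point other than $w^*$ is within $2R/N$ of $w^*$, so the smallest answer is at most $4K|Z|R/N$. Hence the selected query point is within $8K^2R/N$ of $w^*$.

\textbf{Case 2:} the argument oracle, with $\FF=\RR$. For a link with $\nu$ components, $P_L$ lies in $(vz)^{\nu-1}\ZZ[v^{\pm2},z^{\pm2}]$. Since $v^2$ and $z^2$ are real, the argument of $P_L$ is known modulo $\pi$, and the oracle determines it exactly. The argument of $f$ is constant on each side of $w^*$, and differs between the two ends of the grid. Select one of two adjacent points at which the computed arguments differ. Then $w^*$ lies in the closed interval between the two query points.

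\textbf{Case 3:} the argument oracle, with $\FF=\CC$. Label each directed edge of the grid, antisymmetrically, by the difference of the answers at its ends, reduced modulo $2\pi$ to $[-\pi,\pi]$. There is a constant $N_0$, depending only on $\rho'$, such that the argument of $f$ changes by less than $\pi-2\rho'$ along any edge at distance at least $N_0R/N$ from $w^*$. The label of such an edge is the true change plus the difference of the errors at its ends. The errors cancel around a cycle of such edges. So the labels sum to $0$ around each cell far from $w^*$ and, for large $N$, to $2\pi$ around the boundary of the grid. Hence some cell has a non-zero sum, and every such cell is within $O(R/N)$ of $w^*$. Select one of its corners.

For large $N$, the selected point is within $R/2$ of $w^*$. Polynomially many rounds give the precision needed to recover $w^*$ exactly by~\cite{KLL}.
\end{proof}

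We can now follow a single branch of the skein recursion. This is the analogue for links of the telescoping argument of~\cite{BHR}.

\begin{thmmain}\statemain\end{thmmain}
\begin{proof}
Let $D$ be a link diagram. Order its components and choose a base point on each. Traverse the components in order, and call a crossing \emph{bad} if it is first met as an undercrossing. If there is no bad crossing, then $D$ is an unlink and its value is known. Otherwise choose a bad crossing, and let $D_+,D_-,D_0$ be the three diagrams of \eqref{eq:skein} at this crossing. One of them is $D$.

The bijection $F$ in the proof of Proposition~\ref{prop:ops}(\ref{it:star}) gives a diagram $D^\circ$ with an empty box such that $D^\circ[I]$ and $D^\circ[E]$ are isotopic to $D_+$ and $D_0$. (Insert two cancelling half twists next to the crossing, and draw the box around the crossing and one of them.) If $\ev{D^\circ[b(y)]}=Z_1y+Z_0$, then $\ev{D_+}=Z_1+Z_0$ and $\ev{D_0}=\delta Z_1$. So Lemma~\ref{lem:search} gives a non-zero triple $(a_+,a_-,a_0)$ with $v^{-1}a_+-va_-=za_0$, of which $(\ev{D_+},\ev{D_-},\ev{D_0})$ is a scalar multiple.

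Let $a$ be the entry that belongs to $D$. By the linear relation, one of the other two entries is non-zero. Call it $a'$, and call its diagram $D'$. Then
\[
 \ev D=\frac{a}{a'}\,\ev{D'},
\]
and this holds even if all three values vanish. Either $D'$ has fewer crossings than $D$, or it has the same projection and base points and fewer bad crossings. So after quadratically many steps we reach an unlink, and multiplying its value by the ratios gives $\ev D=\delta P_D(v,z)$. This proves both reductions. The $\numP$-hardness follows from Vertigan's theorem, stated in the introduction.
\end{proof}

\end{document}
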